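\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mc}{\mathsf{H}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Motion by mean curvature for higher-order models]{Motion by mean curvature for higher-order phase transition models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $L^2$-gradient flow of the functionals
\begin{equation*}
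F_\e(u):=\int\Bigl[\frac1\e W(u)+\sum_{\ell=1}^kq_\ell\e^{2\ell-1}|\nabla^{(\ell)}u|^2\Bigr]\,dx,
\end{equation*}
where $W$ is a double-well potential, $k\geq2$, and the intermediate coefficients may be slightly negative. If the one-dimensional optimal profile is unique and nondegenerate, we prove that the solutions issuing from any recovery sequence converge, with a rate, to motion by mean curvature as long as this motion is smooth. In the plane the convergence holds for all times. We verify the assumption on the profile for the extended Fisher--Kolmogorov equation in its whole range of parameters, including the range in which the profile oscillates. For this equation, and for the Swift--Hohenberg equation far from onset, the result is therefore unconditional. Neither the comparison principle nor the Modica--Mortola inequality is available. We replace them by nonlinear interpolation inequalities, one of which is relative to the family of optimal profiles, and by a corrector for the position of the interface.
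\end{abstract}
\maketitle

\section{Introduction}

In \cite{BDT}, Brusca, Donati, and Trifone have analysed phase-transition energies in which a double-well potential $W$ is perturbed by derivatives of several orders. On the flat torus $\T=\R^d/\mathbb Z^d$, and with the Euclidean norm on tensors, these energies read
\begin{equation}\label{functionals}
F_\e(u):=\int_{\T}\Bigl[\frac1\e W(u)+\sum_{\ell=1}^kq_\ell\e^{2\ell-1}|\nabla^{(\ell)}u|^2\Bigr]\,dx,\qquad k\geq2,\quad q_k=1.
\end{equation}
Working in bounded domains and with arbitrary tensor norms, they show that the $\Gamma$-limit is an interfacial energy, provided that no coefficient is too negative. This extends the results of \cite{FM,HPS,CDFL,CSZ} for $k=2$ and of \cite{BDS} for a single perturbation of any order; see \cite{BP} for non-local versions. The central tool is the nonlinear interpolation inequality
\begin{equation}\label{interpolation}
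\e^{2\ell}\int|\nabla^{(\ell)}u|^2\,dx\leq C\int\bigl[W(u)+\e^{2k}|\nabla^{(k)}u|^2\bigr]\,dx,\qquad 1\leq\ell<k,
\end{equation}
found in \cite{CDFL,CSZ} for $k=2$ and proved in \cite{BDT} for every $k$. The potential does not tell to which well $u$ is close, and yet it can take the place of the $L^2$-norm in the classical interpolation estimates.

These results are static. In this paper we use the idea behind \eqref{interpolation} to determine the limit of the gradient flow
\begin{equation}\label{flow}
\partial_tu=-\sum_{\ell=1}^kq_\ell\e^{2\ell-2}(-\Delta)^\ell u-\frac1{2\e^2}W'(u).
\end{equation}
The best known instance is the extended Fisher--Kolmogorov equation of Dee and van Saarloos \cite{DvS},
\begin{equation}\label{EFK}
\partial_tu=-\e^2\Delta^2u+\beta\Delta u+\frac1{\e^2}(u-u^3),
\end{equation}
obtained for $k=2$, $q_1=\beta$, and $W(s)=\frac12(1-s^2)^2$. After a change of scales, the Swift--Hohenberg equation $\partial_tu=-(1+\Delta)^2u+\mu u-u^3$ with $\mu>1$ becomes \eqref{EFK} with $\beta=-2/\sqrt{\mu-1}$.

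For $k=1$, equation \eqref{flow} is the Allen--Cahn equation, whose convergence to motion by mean curvature is classical \cite{BK,Chen,dMS,ESS,Ilmanen}. A short quantitative proof by relative entropy was given by Fischer, Laux, and Simon \cite{FLS}, and systems of second order have been treated in \cite{LS,FMa,Moser,LT}. For $k\geq2$, curvature-driven interface laws have been derived by formal expansions (see \cite{CF,CE}), and slow motion has been proved in dimension one \cite{KVW}. To our knowledge, convergence to a geometric evolution in dimension $d\geq2$ has remained open, even for \eqref{EFK}.

There are three obstacles. First, \eqref{flow} has no comparison principle. Second, the energy methods for $k=1$ rest on the Modica--Mortola inequality and on the fact that the derivative of the optimal profile is a function of the profile itself. For $k\geq2$ the energy density may be negative, and the profile need not be monotone. Third, the speed of the interface depends on the profile and not only on its energy, so that one has to know which profile is selected.

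We assume throughout that $W\in C^\infty(\R)$ and that, for some $\alpha>0$,
\begin{itemize}
\item[(H1)] $W(\pm1)=0$ and $W(s)\geq\alpha(|s|-1)^2$ for every $s\in\R$;
\item[(H2)] $W''$ is bounded from below, and $\alpha W(s)\leq W(t)+1$ whenever $|s|\leq|t|$.
\end{itemize}
Let $\A:=\overline u+H^k(\R)$, where $\overline u$ is smooth and equals $\sgn$ outside $(-1,1)$. The optimal-profile problem is
\begin{equation}\label{profile}
m:=\inf_{w\in\A}J(w),\qquad J(w):=\int_\R\Bigl[W(w)+\sum_{\ell=1}^kq_\ell|w^{(\ell)}|^2\Bigr]\,dz.
\end{equation}
We call $q=(q_1,\dots,q_{k-1},1)$ \emph{regular} if its entries are non-negative, problem \eqref{profile} has a unique solution $U$ up to translations, and the non-negative quadratic form
\begin{equation*}
\mathcal Q(\phi):=\int_\R\Bigl[\frac12W''(U)\phi^2+\sum_{\ell=1}^kq_\ell|\phi^{(\ell)}|^2\Bigr]\,dz,\qquad\phi\in H^k(\R),
\end{equation*}
vanishes only on the multiples of $U'$. Our main result is the following.

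\begin{theorem}\label{main}
Let $d\geq2$, let $k\geq2$, and let $q^0$ be regular. There is a neighbourhood $\U$ of $q^0$ in $\{q_k=1\}$, depending only on $d,k,W,q^0$, such that the following holds for every $q\in\U$. Problem \eqref{profile} has a unique solution $U$ up to translations. Set
\begin{equation}\label{kappa}
M:=\int_\R|U'|^2\,dz,\qquad\kappa:=\frac m{2M}.
\end{equation}
Let $\{\Omega_t\}_{t\in[0,T]}$ be a smooth family of open subsets of $\T$ whose boundaries $\Sigma_t$ move with velocity $\kappa$ times their mean curvature vector, and let $u_0(t):=2\chi_{\Omega_t}-1$. Then there are $K,\e_0>0$ such that, if $\e<\e_0$ and $u_\e$ is a solution of \eqref{flow} with
\begin{equation*}
\omega_\e:=\|u_\e(0)-u_0(0)\|_{L^1}+\bigl(F_\e(u_\e(0))-m\Hd(\Sigma_0)\bigr)_++\e\leq1,
\end{equation*}
then
\begin{equation}\label{rate}
\sup_{t\in[0,T]}\Bigl(\|u_\e(t)-u_0(t)\|_{L^1}+\bigl|F_\e(u_\e(t))-m\Hd(\Sigma_t)\bigr|\Bigr)\leq K\omega_\e^{1/2}.
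\end{equation}
\end{theorem}

The condition $\omega_\e\to0$ only asks that the initial data be a recovery sequence for $u_0(0)$. An example is $U(r/\e)$, cut off away from $\Sigma_0$, where $r$ is the signed distance. No pointwise bound on the data is required. If some entries of $q^0$ vanish, then $\U$ contains vectors with negative entries.

The second result provides regular coefficients.

\begin{theorem}\label{regular}
The vector $q$ is regular in each of the following cases:
\begin{itemize}
\item[(i)] $k=2$, $W(s)=\frac12(1-s^2)^2$, and $q_1\geq0$;
\item[(ii)] $k\geq2$ and $W$ are arbitrary, $q_2,\dots,q_{k-1}$ are non-negative, and $q_1$ exceeds a constant depending on $W,k,q_2,\dots,q_{k-1}$.
\end{itemize}
\end{theorem}

In case (i), with $\beta=q_1$, the existence of an odd minimizer goes back to \cite{PTV}. For $\beta\geq\sqrt8$ the transition is monotone, and its uniqueness is proved in \cite{vdB,Kw}. For $0\leq\beta<\sqrt8$ it oscillates around the wells, and there are infinitely many locally minimizing transitions \cite{KKV}; see \cite[Section 2]{BH} for a survey. We are not aware of an earlier proof of uniqueness or nondegeneracy of the minimizer in the whole of this range. Together, the two theorems give an unconditional statement.

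\begin{corollary}\label{corEFK}
For every $d\geq2$ there is $\beta_0>0$ such that the conclusion of Theorem \ref{main} holds for equation \eqref{EFK} for every $\beta>-\beta_0$, with
\begin{equation*}
\kappa=\beta+2\,\frac{\int_\R|U''|^2\,dz}{\int_\R|U'|^2\,dz}>0.
\end{equation*}
In particular, it applies to the Swift--Hohenberg equation for all sufficiently large $\mu$.
\end{corollary}

When the only singularities of the limit motion are extinctions, the convergence is global in time.

\begin{corollary}\label{corglobal}
Let $q\in\U$ and let $\Omega_0$ be smooth. Assume that $d=2$, or that $\Omega_0$ is uniformly convex and compactly contained in a periodicity cell. Continue the motion by removing each component of $\Sigma_t$ when it shrinks to a point. If $\omega_\e\to0$, then $u_\e(t)\to u_0(t)$ in $L^1(\T)$, locally uniformly in $t\in[0,+\infty)$.
\end{corollary}

The proof of Theorem \ref{main} follows the relative entropy scheme of \cite{FLS}, which builds on \cite{JS}. We subtract from $F_\e$ a calibration term attached to $\Sigma_t$ and prove a Gronwall inequality for the difference. Two new ingredients are needed.

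The first concerns coercivity. Inequality \eqref{interpolation} bounds the intermediate derivatives by the whole energy, whereas we need a bound by the \emph{excess} of energy. We obtain it by letting the family of translated profiles play the role of the wells, and the excess of the normal slices play the role of $W$. The outcome (Proposition \ref{relative}) is that tangential derivatives of intermediate order are controlled by this excess and by the tangential derivatives of top order. As in \cite{BDT}, this is what allows negative coefficients.

The second concerns the velocity. The calibration measures the position of the interface through a function $\psi(u)$, while the dissipation measures it through the projection onto $U'$. For $k=1$ one can choose $\psi$ so that the two agree. For an oscillating profile this is impossible, and the discrepancy contributes a term of order one. We show that this term is the time derivative of a quantity of order $\e$, up to admissible errors (Lemma \ref{corrector}). The projection onto the translates of $U$ used there is the one familiar from the theory of metastability \cite{CP}.

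We point out what is not proved. We do not go through general singularities of the motion, and we do not claim that the exponent in \eqref{rate} is optimal. For $k\geq3$, the regularity of $q$ remains an assumption outside case (ii) of Theorem \ref{regular}.

\section{Notation and preliminaries}

\textbf{Notation.} We fix a regular $q^0$ and let $q$ vary in a bounded neighbourhood $\U$, which will be reduced finitely many times. In Section \ref{secinterp} and in Lemma \ref{compactness} we only use that the entries of $q^0$ are non-negative, and $k=1$ is allowed. The letters $c,C$ denote positive constants depending only on $d,k,W,q^0$. The letter $K$ denotes constants that may also depend on $q$ and on the family $\{\Omega_t\}$, but not on $\e$, on $t$, or on the solution.

We let $e_\e(u)$ and $j(w)$ denote the integrands in \eqref{functionals} and \eqref{profile}, and $J(w,I)$ the integral of $j(w)$ over $I$. A hat, as in $\hat e_\e$, $\hat F_\e$, $\hat\jmath$, $\hat J$, means that all the coefficients $q_\ell$ are replaced by $1$. Thus $|e_\e|\leq C\hat e_\e$ and $|j|\leq C\hat\jmath$. We write $U_h:=U(\cdot-h)$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\R)$.

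We fix a smooth, odd, non-decreasing function $\psi$ with $\psi=\frac12$ on $[\frac12,+\infty)$. By (H1),
\begin{equation}\label{psi}
|\psi'(s)|^2\leq CW(s),\qquad|\psi(s)-\psi(\sigma)|\leq C|s-\sigma|^2\quad\text{for }\sigma\in\{-1,1\}.
\end{equation}
In particular, $|\psi(w)'|\leq C\hat\jmath(w)$.

\smallskip

\textbf{Gradient flows.} Extend $F_\e$ by $+\infty$ to $L^2(\T)$. By (H2), it becomes convex and lower semicontinuous after the addition of a multiple of $\|u\|_{L^2}^2$. By \cite[Theorem 3.6 and Proposition 3.12]{Brezis}, for every initial datum with finite energy there is a unique $u\in H^1_{\rm loc}([0,+\infty);L^2(\T))$ such that $-2\e\partial_tu$ belongs to the subdifferential of $F_\e$ at $u$ for a.e.\ $t$. Moreover, $t\mapsto F_\e(u(t))$ is locally absolutely continuous, and
\begin{equation}\label{dissipation}
\frac d{dt}F_\e(u)=-2\e\int_{\T}|\partial_tu|^2\,dx.
\end{equation}
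This is what we mean by a solution of \eqref{flow}. Every smooth solution is of this kind.

\smallskip

\textbf{Normal coordinates.} Let $r(\cdot,t)$ be the signed distance from $\Sigma_t$, positive in $\Omega_t$, and let $\nu:=\nabla r$. Let $\mc$ be the value of $\Delta r$ on $\Sigma_t$, extended constantly along normal lines. The law of motion says that there are parametrizations $\gamma_t\colon\Sigma_0\to\Sigma_t$ with $\partial_t\gamma_t=-\kappa\mc\nu$. We set
\begin{equation*}
\Psi_t(y,s):=\gamma_t(y)+s\,\nu(\gamma_t(y),t),\qquad N_t:=\{|r(\cdot,t)|<2\delta\}.
\end{equation*}
Here $\delta\in(0,1)$ is so small that $\Psi_t$ is a diffeomorphism for $|s|<3\delta$, that the maps $y\mapsto y+s\nu(y)$, $|s|\leq2\delta$, change lengths on $\Sigma_t$ by a factor at most $2$, and that their Jacobian $\mathcal J$ takes values in $[\frac12,2]$. In $N_t$ we have $dx=\mathcal J\,ds\,d\Hd$.

Let $B$ be a smooth vector field on $\T\times[0,T]$ with $B(\Psi_t,t)=\partial_t\Psi_t$ for $|s|\leq2\delta$. Then, in $N_t$,
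\begin{equation}\label{B}
\partial_tr+B\cdot\nabla r=0,\qquad|B+\kappa\mc\nu|\leq K|r|,\qquad(\nabla B+\nabla B^T)\nu=0.
\end{equation}
The last identity follows by differentiating in $t$ the relations $|\partial_s\Psi_t|^2=1$ and $\partial_s\Psi_t\cdot\partial_{y_i}\Psi_t=0$.

\section{Interpolation}\label{secinterp}

We need the inequality \eqref{interpolation} of \cite{BDT} in a local form, which also detects the nearest well. Since the value of the constant is irrelevant for us, a compactness argument suffices.

\begin{lemma}\label{box}
Let $Q\subset\R^{d'}$, $1\leq d'\leq d$, be a box whose sides have length in $[1,2]$.
\begin{itemize}
\item[(i)] If $1\leq i\leq k$ and $A\subset Q$ has measure at least $\frac14$, then for every $v\in H^i(Q)$
\begin{equation*}
\|v\|^2_{H^i(Q)}\leq C\Bigl(\int_Q|\nabla^{(i)}v|^2\,dx+\int_Av^2\,dx\Bigr).
\end{equation*}
\item[(ii)] For every $u\in H^k(Q)$ there is $\sigma\in\{-1,1\}$ such that
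\begin{equation*}
\|u-\sigma\|^2_{H^k(Q)}\leq C\int_Q\bigl[W(u)+|\nabla^{(k)}u|^2\bigr]\,dx.
\end{equation*}
\end{itemize}
\end{lemma}

\begin{proof}
An affine change of variables reduces (i) to the unit cube and to sets of measure at least $2^{-d-2}$. If (i) failed, there would be functions $v_n$ of unit norm and sets $A_n$ for which the right-hand side tends to $0$. Along a subsequence, $v_n$ converges strongly in $H^i(Q)$ to a polynomial $p\neq0$, and $\chi_{A_n}$ converges weakly* to some $g\geq0$ with positive integral. Then $\int_Qgp^2\,dx=0$, which is impossible because $p\neq0$ a.e.

To prove (ii), choose $\sigma$ so that $A:=\{\sigma u\geq0\}$ has measure at least $\frac12$. On $A$ we have $\alpha(u-\sigma)^2\leq W(u)$, so that (i) applies to $u-\sigma$.
\end{proof}

\begin{corollary}\label{coercive}
If $\U$ is small enough, the following statements hold.
\begin{itemize}
\item[(i)] On every interval $I$ of length at least $1$, possibly unbounded, $J(w,I)\geq c\hat J(w,I)$. If moreover $\hat J(w,I)\leq c_0$, for a suitable $c_0>0$, then there is $\sigma\in\{-1,1\}$ such that $|w-\sigma|\leq\frac12$ on $I$ and $\|w-\sigma\|^2_{H^k(I)}\leq C\hat J(w,I)$.
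\item[(ii)] For every Lipschitz function $\rho\geq0$ on $\T$ and every $\e<1$,
\begin{equation*}
\int_{\T}\rho\,e_\e(u)\,dx\geq c\int_{\T}\rho\,\hat e_\e(u)\,dx-C\e\|\nabla\rho\|_\infty\hat F_\e(u).
\end{equation*}
In particular, $F_\e\geq c\hat F_\e$.
\end{itemize}
\end{corollary}

\begin{proof}
Since $q^0$ has non-negative entries, $e_1(u)\geq W(u)+|\nabla^{(k)}u|^2-|q-q^0|\hat e_1(u)$. By Lemma \ref{box}(ii), $\int_Q(e_1-c\hat e_1)\,dx\geq0$ on every box as above, if $|q-q^0|$ is small.

For (i), divide $I$ into intervals of length in $[1,2]$. If $c_0$ is small, $w$ is within $\frac12$ of a well on each of them, and this well is always the same by continuity.

For (ii), by scaling, $e_\e-c\hat e_\e$ has non-negative integral on every cube of side $\e$. Multiply this integral by $\e^{-d}\rho(x)$, where $x$ is the centre of the cube, and integrate in $x$. We get $\int\overline\rho\,(e_\e-c\hat e_\e)\,dx\geq0$, where $\overline\rho$ is a local average of $\rho$ and $|\overline\rho-\rho|\leq C\e\|\nabla\rho\|_\infty$.
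\end{proof}

The next lemma joins a function to the wells at a cost that is linear in the energy near the endpoints.

\begin{lemma}\label{gluing}
Let $I=(a,b)$ with $b-a\geq2$, let $w\in H^k(I)$, and let $E:=\hat J(w,(a,a+1)\cup(b-1,b))$. There are $\sigma_\pm\in\{-1,1\}$ and $\widetilde w\in H^k_{\rm loc}(\R)$, equal to $\sigma_-$ on $(-\infty,a]$, to $w$ on $[a+1,b-1]$, and to $\sigma_+$ on $[b,+\infty)$, such that
\begin{equation*}
|J(\widetilde w)-J(w,I)|+\|w-\widetilde w\|^2_{H^k(I)}+|\psi(w(a))-\psi(\sigma_-)|+|\psi(w(b))-\psi(\sigma_+)|\leq CE.
\end{equation*}
\end{lemma}

\begin{proof}
We argue on $(a,a+1)$, the other end being analogous. Let $\sigma_-$ be given by Lemma \ref{box}(ii), and set $\widetilde w:=\sigma_-+\varphi(w-\sigma_-)$, where $\varphi$ is a fixed cut-off function that equals $0$ near $a$ and $1$ near $a+1$. By Lemma \ref{box}(ii) and \eqref{psi}, only the integral of $W(\widetilde w)$ needs to be estimated. If $E\leq1$, then $|w-\sigma_-|\leq C$, and so $W(\widetilde w)\leq C|w-\sigma_-|^2$. If $E>1$, we use that $|\widetilde w|\leq\max\{|w|,1\}$, which by (H2) gives $W(\widetilde w)\leq C(W(w)+1)$. In both cases the integral is at most $CE$.
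\end{proof}

We deduce an integrated substitute for the Modica--Mortola inequality.

\begin{corollary}\label{calibration}
Let $L\geq2$, let $I=(-2L,2L)$, and let $\rho\in C^1(\R)$ be non-negative and supported in $[-L,L]$. Then, for every $w\in H^k(I)$,
\begin{equation*}
\int_I\rho\,\bigl[j(w)-m\,\psi(w)'\bigr]\,dz\geq-C\|\rho'\|_\infty\hat J(w,I).
\end{equation*}
\end{corollary}

\begin{proof}
Set $E(z):=\hat J(w,(z-1,z+1))$. We claim that
\begin{equation*}
\int_a^b\bigl[j(w)-m\,\psi(w)'\bigr]\,dz\geq-C\bigl(E(a)+E(b)\bigr)\qquad\text{for }-L\leq a<b\leq L.
\end{equation*}
If $b-a<2$, this holds because the integrand is at least $-C\hat\jmath(w)$. Otherwise it follows from Lemma \ref{gluing} and from $J(\widetilde w)\geq m(\psi(\sigma_+)-\psi(\sigma_-))$. The latter inequality is the definition of $m$ when $(\sigma_-,\sigma_+)=(-1,1)$, and its right-hand side is non-positive in the other cases.

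Apply the claim to the components of $\{\rho>s\}$ and integrate in $s>0$. By the coarea formula, the integral in the statement is at least $-C\int|\rho'|E\,dz$.
\end{proof}

\section{Compactness and stability}

In this section we show that one-dimensional functions with small excess are close to a well or to an optimal profile. We then derive the two ingredients described in the Introduction.

\begin{lemma}\label{compactness}
Let $q=q^0$. Then $m>0$, and every minimizing sequence for \eqref{profile} has a subsequence that, after translations, converges in the $H^k$-distance to a minimizer.
\end{lemma}

\begin{proof}
Translate the sequence so that $w_n(0)=0$. By Corollary \ref{coercive} and Lemma \ref{box}, a subsequence converges weakly in $H^k_{\rm loc}(\R)$ and locally uniformly to some $w$, with $w(0)=0$ and $0<J(w,(-1,1))\leq J(w)\leq m$. By Corollary \ref{coercive}(i), there are wells $\sigma_\pm$ such that $w-\sigma_\pm\in H^k$ near $\pm\infty$.

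Suppose that $\sigma_+=-1$. By Fatou's lemma, $\theta_R:=\liminf_n\hat J(w_n,(R,R+1))$ is summable over $R\in\mathbb N$, and so it tends to $0$. For large $R$ we join $w_n$ to the well $-1$ on $(R,R+1)$, as in the proof of Lemma \ref{gluing}. This gives $\limsup_nJ(w_n,(R,+\infty))\geq m-C\theta_R$. Hence $m\geq J(w,(-1,1))+m-C\theta_R$, a contradiction for large $R$. Therefore $\sigma_+=1$, and in the same way $\sigma_-=-1$. Thus $w$ is a minimizer.

Every term of $J$ is non-negative and lower semicontinuous, both on $(-R,R)$ and on its complement. Since the total energies converge, all these terms converge separately. It follows that $w_n\to w$ strongly in $H^k(-R,R)$ and that $\lim_nJ(w_n,\{|z|>R\})$ is small for large $R$. Corollary \ref{coercive}(i) then controls the tails in $H^k$.
\end{proof}

\begin{proposition}\label{stability}
If $\U$ is small enough, then for every $q\in\U$ problem \eqref{profile} has a solution $U$, and
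\begin{equation}\label{stab}
J(w)-m\geq c\min\Bigl\{1,\inf_{h\in\R}\|w-U_h\|^2_{H^k(\R)}\Bigr\}\qquad\text{for every }w\in\A.
\end{equation}
In particular, $U$ is unique up to translations. Moreover, $U'\in H^i(\R)$ for every $i$, $m\geq c$, $M\leq C$, and
\begin{equation}\label{separation}
\|U^{(k-1)}\|_{L^2}\geq c,\qquad\|U_h^{(i)}-U^{(i)}\|_{L^2}\geq c\min\{|h|,1\}\quad\text{for }i\in\{0,k-1\}.
\end{equation}
\end{proposition}

\begin{proof}
We use the superscript $0$ for the objects associated with $q^0$. Since $W''(\pm1)>0$, the form $\mathcal Q^0$ is a compact perturbation of a coercive form on $H^k(\R)$. It is non-negative and its kernel is spanned by $(U^0)'$, so it is coercive on $\{\langle\phi,(U^0)'\rangle=0\}$. Hence, if $\theta>0$ and $\U$ are small, $J$ is uniformly convex on
\begin{equation*}
\mathcal B:=\bigl\{U^0+\phi:\ \langle\phi,(U^0)'\rangle=0,\ \|\phi\|_{H^k}\leq\theta\bigr\}.
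\end{equation*}
Its minimizer $U$ on $\mathcal B$ satisfies $J(w)-J(U)\geq c\|w-U\|^2_{H^k}$ for every $w\in\mathcal B$.

By Corollary \ref{coercive}, $|J-J^0|\leq C|q-q^0|J^0$. Therefore $m\to m^0$ as $q\to q^0$, and $J^0(w)-m^0$ is small whenever $J(w)-m$ and $|q-q^0|$ are small. By Lemma \ref{compactness} and the uniqueness of $U^0$, such a function $w$ is close to a translate of $U^0$. A further small translation achieves the orthogonality condition, so that a translate of $w$ lies in $\mathcal B$. This proves that $J(U)=m$ and that \eqref{stab} holds. Taking $w=U^0\in\mathcal B$, we also see that $\|U-U^0\|_{H^k}\to0$ as $q\to q^0$.

The regularity of $U$ follows from the Euler--Lagrange equation. For $q=q^0$, the second estimate in \eqref{separation} follows from
\begin{equation*}
\|U_h^{(i)}-U^{(i)}\|_{L^2}^2=\frac2\pi\int_\R\sin^2(hp/2)\,|p|^{2i-2}|\widehat{U'}(p)|^2\,dp.
\end{equation*}
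Indeed, the right-hand side is continuous in $h$, positive for $h\neq0$, comparable to $h^2$ near $0$, and bounded away from $0$ at infinity. The estimate persists for $q$ near $q^0$, because $\|\phi_h^{(i)}-\phi^{(i)}\|_{L^2}\leq2\min\{|h|,1\}\|\phi\|_{H^k}$ for $\phi=U-U^0$. The remaining bounds follow from the convergence of $U$ and $m$.
\end{proof}

For the rest of this section, $L\geq2$, $I:=(-2L,2L)$, and no constant depends on $L$. We define the \emph{excess} of $w\in H^k(I)$ by
\begin{equation}\label{excess}
X(w):=\int_I\bigl[j(w)-m\,\psi(w)'\bigr]\,dz+C_0\hat J(w,\{L<|z|<2L\}),
\end{equation}
where the constant $C_0$ is fixed in the next proof.

\begin{lemma}\label{slices}
For every $w\in H^k(I)$ we have $X(w)\geq0$ and $\hat J(w,I)\leq C(X(w)+1)$. Moreover, at least one of the following holds:
\begin{itemize}
\item[(a)] $\hat J(w,I)\leq CX(w)$;
\item[(b)] $\|w-U_h\|^2_{H^k(I)}+\|U_h-\sgn\|^2_{H^k(\R\setminus\overline I)}\leq CX(w)$ for some $h\in\R$.
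\end{itemize}
\end{lemma}

\begin{proof}
Let $\widetilde w$, $\sigma_\pm$, and $E$ be as in Lemma \ref{gluing}. If $C_0$ is large enough, then
\begin{equation*}
X(w)\geq J(\widetilde w)-m\bigl(\psi(\sigma_+)-\psi(\sigma_-)\bigr)+E,
\end{equation*}
while $\hat J(w,I)\leq CJ(\widetilde w)+E$ by Corollary \ref{coercive}. If $(\sigma_-,\sigma_+)\neq(-1,1)$, we obtain (a). Otherwise $\widetilde w\in\A$ and $X(w)\geq J(\widetilde w)-m+E\geq0$, so that $\hat J(w,I)\leq C(X(w)+1)$. Let $c$ be the constant in \eqref{stab}. If $X(w)\geq c$, we obtain (a) again. If $X(w)<c$, then $\|\widetilde w-U_h\|^2_{H^k(\R)}\leq CX(w)$ for some $h$. This yields (b), since $\|w-\widetilde w\|^2_{H^k(I)}\leq CE$ and $\widetilde w=\sgn$ outside $I$.
\end{proof}

We can now prove the relative version of \eqref{interpolation}.

\begin{proposition}\label{relative}
Let $Q$ be the unit cube of $\R^{d-1}$ and let $u=u(y,z)\in H^k(Q\times I)$. Set $w^y:=u(y,\cdot)$ and $\Theta_\ell:=\int_{Q\times I}|\nabla^{(\ell-1)}\nabla_yu|^2\,dy\,dz$. Then
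\begin{equation*}
\sum_{\ell=1}^{k}\Theta_\ell\leq C\Bigl(\int_QX(w^y)\,dy+\Theta_k\Bigr).
\end{equation*}
\end{proposition}

\begin{proof}
Let $S:=\int_QX(w^y)\,dy+\Theta_k$. Divide $Q\times I$ into boxes with sides in $[1,2]$. By Lemma \ref{box}(i), applied to $\nabla_yu$ with $i=k-1$, it suffices to prove that $\Theta_1\leq CS$.

Since $|\nabla^{(k)}u|^2\leq|\partial_z^ku|^2+k|\nabla^{(k-1)}\nabla_yu|^2$, Lemmas \ref{box}(ii) and \ref{slices} give
\begin{equation*}
\Theta_1\leq C\int_Q\hat J(w^y,I)\,dy+C\Theta_k\leq C(S+1).
\end{equation*}
We may therefore assume that $S$ is smaller than a fixed small constant.

Let $g^y:=(w^y)^{(k-1)}$ and let $\overline g$ be its mean with respect to $y\in Q$. By the inequalities of Poincar\'e and Chebyshev, there is $A\subset Q$ of measure at least $\frac12$ such that
\begin{equation*}
X(w^y)+\|g^y-\overline g\|^2_{L^2(I)}\leq CS\qquad\text{for }y\in A.
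\end{equation*}
By Lemma \ref{slices} and Corollary \ref{coercive}(i), for each $y\in A$ there is a function $v^y$, which is either a constant $\pm1$ or a translate $U_{h(y)}$, such that
\begin{equation*}
\|w^y-v^y\|^2_{H^k(I)}+\|(v^y)^{(k-1)}\|^2_{L^2(\R\setminus I)}\leq CS.
\end{equation*}
Consequently, $\|(v^y-v^{y'})^{(k-1)}\|^2_{L^2(\R)}\leq CS$ for $y,y'\in A$. As $S$ is small, \eqref{separation} leaves two possibilities: either all the $v^y$ are constants, or they are all translates of $U$ and $|h(y)-h(y')|^2\leq CS$. In both cases there is a single function $v=v(z)$ such that the set
\begin{equation*}
A':=\bigl\{y\in Q:\ \|w^y-v\|^2_{L^2(I)}\leq CS\bigr\}
\end{equation*}
has measure at least $\frac14$. For a.e.\ $z$ we apply Lemma \ref{box}(i) to $u(\cdot,z)-v(z)$ on $Q$, and we integrate in $z$. This gives
\begin{equation*}
\Theta_1\leq C\Theta_k+C\int_{A'}\|w^y-v\|^2_{L^2(I)}\,dy\leq CS.\qedhere
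\end{equation*}
\end{proof}

Finally, we construct the corrector. For $w\in L^2(I)$, let $w_*$ denote the extension of $w$ by $\sgn$ outside $I$. It belongs to the affine Hilbert space $\mathcal Z:=\sgn+L^2(\R)$.

\begin{lemma}\label{corrector}
There is a bounded function $\mathcal C\in C^2(\mathcal Z)$, independent of $L$ and with bounded first and second derivatives, such that for every $w\in H^k(I)$
\begin{equation}\label{correctorestimate}
\Bigl\|\psi'(w)-\frac{w'}M-\nabla\mathcal C(w_*)\Bigr\|^2_{L^2(I)}\leq KX(w).
\end{equation}
\end{lemma}

\begin{proof}
Set $\phi:=\psi'(U)-U'/M$ and $\phi_h:=\phi(\cdot-h)$. Then $\phi\in H^i(\R)$ for every $i$, and
\begin{equation}\label{orthogonal}
\langle\phi,U'\rangle=\psi(1)-\psi(-1)-1=0.
\end{equation}
The curve $\{U_h:h\in\R\}\subset\mathcal Z$ is smooth and invariant under translations, which are isometries, and it satisfies \eqref{separation} with $i=0$. We apply the implicit function theorem to the equation $\langle f-U_h,U_h'\rangle=0$. We find $\theta>0$ such that every $f\in\mathcal Z$ at distance less than $\theta$ from the curve has a unique nearest point $U_{h(f)}$, and $f\mapsto h(f)$ is of class $C^2$ with bounded first and second derivatives. Since $U$ vanishes somewhere, after reducing $\theta$ we may assume that no such $f$ satisfies $|f|\geq\frac12$ a.e.

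Let $\zeta$ be a smooth function that equals $1$ near $0$ and vanishes on $[\theta^2/2,+\infty)$. Define
\begin{equation*}
\mathcal C(f):=\zeta\bigl(\|f-U_{h(f)}\|_{L^2}^2\bigr)\,\bigl\langle f-U_{h(f)},\phi_{h(f)}\bigr\rangle
\end{equation*}
within distance $\theta$ from the curve, and $\mathcal C:=0$ elsewhere. This function has the required regularity. At $f=U_h$, the differential of $f\mapsto f-U_{h(f)}$ is the orthogonal projection onto the orthogonal complement of $U_h'$. By \eqref{orthogonal}, it follows that $\nabla\mathcal C(U_h)=\phi_h$.

In case (b) of Lemma \ref{slices}, we have $\|\psi'(w)-w'/M-\phi_h\|_{L^2(I)}\leq K\|w-U_h\|_{H^1(I)}$ and $\|\nabla\mathcal C(w_*)-\phi_h\|_{L^2}\leq K\|w_*-U_h\|_{L^2}$. These two estimates give \eqref{correctorestimate}.

In case (a), we have $\|\psi'(w)-w'/M\|^2_{L^2(I)}\leq K\hat J(w,I)$ by \eqref{psi}. If $\hat J(w,I)\leq c_0$, then $|w_*|\geq\frac12$ by Corollary \ref{coercive}(i), and so $\nabla\mathcal C(w_*)=0$. Since $\nabla\mathcal C$ is bounded, we always have $\|\nabla\mathcal C(w_*)\|_{L^2}^2\leq K\hat J(w,I)$, and \eqref{correctorestimate} follows again.
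\end{proof}

\section{Lower bound}

In this section the time is fixed, and we omit it from the notation. Let
\begin{equation*}
\eta:=(1-r^2/\delta^2)_+^3,\qquad\xi:=\eta\,\nu.
\end{equation*}
These are functions of class $C^2$ on $\T$, with
\begin{equation}\label{eta}
1-\eta\geq\min\{r^2,1\}\quad\text{on }\T,\qquad|\dv\xi-\mc|\leq K|r|\quad\text{in }N.
\end{equation}
The \emph{relative energy} of $u$ is
\begin{equation}\label{relenergy}
\E:=F_\e(u)-m\int_{\T}\xi\cdot\nabla\psi(u)\,dx.
\end{equation}
In $N$ we split the energy density as $e_\e=e^\nu+\sum_{\ell=1}^kq_\ell\tau_\ell$, where
\begin{equation*}
\tau_\ell:=\e^{2\ell-1}\bigl(|\nabla^{(\ell)}u|^2-|\nabla^{(\ell)}u(\nu,\dots,\nu)|^2\bigr)\geq0.
\end{equation*}
Set $L:=\delta/\e$, $I:=(-2L,2L)$, and $w^y(z):=u(y+\e z\nu(y))$ for $y\in\Sigma$ and $z\in I$. Normal lines are straight, so that $\e\,e^\nu=j(w^y)$ at the point $y+\e z\nu(y)$. We shall estimate the quantities
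\begin{gather*}
\mathcal P:=\int_{\T}(1-\eta)\,\hat e_\e\,dx,\qquad\mathcal Y:=\int_N\eta\,\bigl[e^\nu-m\,\partial_\nu\psi(u)\bigr]\,dx,\\
\mathcal S:=\int_\Sigma X(w^y)\,d\Hd(y),\qquad\mathcal T_\ell:=\int_N\tau_\ell\,dx.
\end{gather*}

\begin{proposition}\label{lower}
The neighbourhood $\U$ can be chosen, independently of $\{\Omega_t\}$, so that the following holds for small $\e$. If $F_\e(u)\leq m\Hd(\Sigma_0)+1$, then
\begin{equation}\label{weighted}
\int_N\rho\,\eta\,\bigl[e^\nu-m\,\partial_\nu\psi(u)\bigr]\,dx\geq-K\e\|\rho\|_{C^1}\qquad\text{for every non-negative }\rho\in C^1(\overline N),
\end{equation}
and
\begin{equation}\label{lowerbound}
\mathcal P+|\mathcal Y|+\mathcal S+\sum_{\ell=1}^k\mathcal T_\ell\leq C\E+K\e.
\end{equation}
\end{proposition}

\begin{proof}
By Corollary \ref{coercive}, $\hat F_\e(u)\leq K$. To obtain \eqref{weighted}, apply Corollary \ref{calibration} to $w^y$ with the weight $z\mapsto(\rho\eta\mathcal J)(y+\e z\nu(y))$, whose derivative is at most $K\e\|\rho\|_{C^1}$, and integrate over $\Sigma$. In particular, $\mathcal Y\geq-K\e$. We subdivide the rest of the proof into three steps.

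\emph{Step 1: the excess of the slices.} We use \eqref{weighted} with $\rho=1-1/(2\mathcal J)$. Since $\eta=0$ for $|z|\geq L$ and $|j(w)-m\psi(w)'|\leq C\hat\jmath(w)$, the definition \eqref{excess} gives
\begin{equation}\label{step1}
\mathcal Y\geq\frac12\int_\Sigma\int_I\eta\,\bigl[j(w^y)-m\,\psi(w^y)'\bigr]\,dz\,d\Hd(y)-K\e\geq\frac12\mathcal S-C\mathcal P-K\e.
\end{equation}

\emph{Step 2: the tangential derivatives.} Given $y_0\in\Sigma$, let $\varphi$ parametrize $\Sigma$ near $y_0=\varphi(0)$ as a graph over its tangent plane. For $y$ in the unit cube $Q\subset\R^{d-1}$ centred at the origin and $z\in I$, set
\begin{equation*}
\Phi(y,z):=\varphi(\e y)+\e z\,\nu(\varphi(\e y)),\qquad v:=u\circ\Phi.
\end{equation*}
We have $\partial_z\Phi=\e\nu$. The vectors $\e^{-1}\partial_{y_i}\Phi$ are orthogonal to $\nu$, and for small $\e$ their Gram matrix has eigenvalues in $[\frac15,5]$. The derivatives of $\Phi$ of order $i\geq2$ are bounded by $K\e^i$. By the chain rule, at corresponding points,
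\begin{equation*}
\e\tau_\ell\leq C|\nabla^{(\ell-1)}\nabla_yv|^2+K\e^3\hat e_\e,\qquad|\nabla^{(\ell-1)}\nabla_yv|^2\leq C\e\tau_\ell+K\e^3\hat e_\e.
\end{equation*}
Thus Proposition \ref{relative}, applied to $v$, yields
\begin{equation*}
\sum_{\ell=1}^k\int_{\Phi(Q\times I)}\tau_\ell\,dx\leq C\int_{\varphi(\e Q)}X(w^y)\,d\Hd(y)+\int_{\Phi(Q\times I)}\bigl[C\tau_k+K\e^2\hat e_\e\bigr]\,dx.
\end{equation*}
Let $y_0$ run through a maximal $\e/4$-separated subset of $\Sigma$. For small $\e$, the sets $\varphi(\e Q)$ cover $\Sigma$ with an overlap bounded in terms of $d$. Summing, and using $\tau_k\leq\hat e_\e$, we obtain
\begin{equation}\label{step2}
\sum_{\ell=1}^k\mathcal T_\ell\leq C\Bigl(\mathcal S+\mathcal P+\int_N\eta\,\tau_k\,dx\Bigr)+K\e^2.
\end{equation}

\emph{Step 3: absorption of the negative terms.} Let $Z:=\mathcal P+|\mathcal Y|+\int_N\eta\,\tau_k\,dx$. By \eqref{step1} and \eqref{step2}, $\mathcal S+\sum_\ell\mathcal T_\ell\leq CZ+K\e$. On the other hand,
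\begin{equation*}
\E=\int_{\T}(1-\eta)\,e_\e\,dx+\mathcal Y+\sum_{\ell=1}^kq_\ell\int_N\eta\,\tau_\ell\,dx.
\end{equation*}
We estimate the first integral by Corollary \ref{coercive}(ii), and we use $\mathcal Y\geq|\mathcal Y|-K\e$, $q_k=1$, and $q_\ell\geq-|q-q^0|$. This gives
\begin{equation*}
\E\geq cZ-|q-q^0|\sum_{\ell=1}^{k-1}\mathcal T_\ell-K\e\geq\bigl(c-C|q-q^0|\bigr)Z-K\e.
\end{equation*}
The constants $c$ and $C$ do not depend on $\Sigma$, so \eqref{lowerbound} follows after a last reduction of $\U$.
\end{proof}

\section{Upper bound}

Let $u=u_\e$ be a solution as in Theorem \ref{main}. By \eqref{dissipation}, Proposition \ref{lower} applies at every time. We fix $K_1$ so large that $\overline\E:=\E+K_1\e$ satisfies
\begin{equation}\label{controls}
\e+\mathcal P+|\mathcal Y|+\mathcal S+\sum_{\ell=1}^k\mathcal T_\ell\leq C\,\overline\E,
\end{equation}
and we set
\begin{equation*}
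D:=\partial_tu+B\cdot\nabla u,\qquad\mathcal D:=\e\int_{\T}D^2\,dx.
\end{equation*}
In $N_t$, the function $D$ is the time derivative of $u$ in the coordinates $\Psi_t$.

\begin{proposition}\label{upper}
We have $\displaystyle\sup_{[0,T]}\overline\E+\int_0^T\mathcal D\,dt\leq K\,\overline\E(0)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the derivative of the relative energy.} Let $\mathcal G$ be the Jacobian of $\Psi_t$, so that $\partial_t\mathcal G=\mathcal G\dv B$ and $\partial_s(\eta\mathcal G)=\mathcal G\dv\xi$. In the coordinates $(y,s)$ the function $\eta$ does not depend on time, and
\begin{equation*}
\int_{\T}\xi\cdot\nabla\psi(u)\,dx=-\int_{\Sigma_0}\int_{-2\delta}^{2\delta}\psi(u\circ\Psi_t)\,\partial_s(\eta\mathcal G)\,ds\,d\Hd(y).
\end{equation*}
This quantity is absolutely continuous in $t$. Differentiating and integrating by parts in $s$, we find that its derivative is
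\begin{equation*}
-\int_{\T}\psi'(u)D\dv\xi\,dx+\int_{\T}\xi\cdot\nabla\psi(u)\dv B\,dx.
\end{equation*}
We combine this with \eqref{dissipation} and with $|\partial_tu|^2=D^2-D\,B\cdot\nabla u-\partial_tu\,B\cdot\nabla u$. For a.e.\ $t$ we obtain
\begin{equation}\label{identity}
\frac d{dt}\E=-2\mathcal D+R_1+R_2,
\end{equation}
where
\begin{align*}
R_1&:=2\e\int_{\T}\partial_tu\,B\cdot\nabla u\,dx-m\int_{\T}\xi\cdot\nabla\psi(u)\dv B\,dx,\\
R_2&:=\int_{\T}D\,\bigl[2\e B\cdot\nabla u+m\,\psi'(u)\dv\xi\bigr]\,dx.
\end{align*}

\emph{Step 2: estimate of $R_1$.} For fixed $t$, let $\Phi_\lambda$ be the flow of $B(\cdot,t)$ and let $u_\lambda:=u\circ\Phi_\lambda^{-1}$. Then $(u_\lambda-u)/\lambda\to-B\cdot\nabla u$ in $L^2$ as $\lambda\to0$, and a change of variables shows that $\lambda\mapsto F_\e(u_\lambda)$ is smooth. The subdifferential inequality, used for both signs of $\lambda$, therefore gives
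\begin{equation*}
2\e\int_{\T}\partial_tu\,B\cdot\nabla u\,dx=\frac d{d\lambda}F_\e(u_\lambda)\Big|_{\lambda=0}.
\end{equation*}
By the same change of variables and the chain rule, the right-hand side equals
\begin{equation}\label{inner}
\int_{\T}e_\e\dv B\,dx-2\sum_{\ell=1}^k\ell q_\ell\e^{2\ell-1}\int_{\T}\sum_{a,b=1}^d\partial_aB_b\,\nabla^{(\ell-1)}\partial_au\cdot\nabla^{(\ell-1)}\partial_bu\,dx,
\end{equation}
plus terms containing derivatives of $B$ of order at least two. These terms are bounded by integrals of $K\e^{2\ell-1}|\nabla^{(\ell)}u||\nabla^{(i)}u|$ with $1\leq i<\ell$, and hence by $K\e\hat F_\e(u)\leq K\e$.

The sum over $a,b$ in \eqref{inner} depends only on the symmetric part of $\nabla B$. By \eqref{B}, in $N_t$ it involves only components of $\nabla^{(\ell)}u$ with at least one tangential index. The second term of \eqref{inner} is thus at most $K(\mathcal P+\sum_\ell\mathcal T_\ell)$. Splitting $e_\e$ as in the previous section, we arrive at
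\begin{equation*}
R_1\leq\int_{N_t}\eta\,\bigl[e^\nu-m\,\partial_\nu\psi(u)\bigr]\dv B\,dx+K\Bigl(\mathcal P+\sum_{\ell=1}^k\mathcal T_\ell+\e\Bigr).
\end{equation*}
By \eqref{weighted} with $\rho=\|\dv B\|_\infty-\dv B$, the integral is at most $K|\mathcal Y|+K\e$. Hence \eqref{controls} gives
\begin{equation}\label{R1}
R_1\leq K\,\overline\E.
\end{equation}

\emph{Step 3: estimate of $R_2$.} Here we use the value $2\kappa=m/M$. By \eqref{B} and \eqref{eta}, the bracket in $R_2$ differs from
\begin{equation*}
\chi_{N_t}\,\frac{m\mc}{\mathcal J}\Bigl(\psi'(u)-\frac{\e\partial_\nu u}M\Bigr)
\end{equation*}
by at most $K\min\{|r|,1\}(\e|\nabla u|+|\psi'(u)|)$, where we have also used $|\mathcal J-1|\leq K|r|$. By \eqref{psi}, \eqref{eta}, and the Cauchy--Schwarz inequality, this error contributes at most $K(\mathcal D\mathcal P)^{1/2}$ to $R_2$.

We now label the slices by $y\in\Sigma_0$, writing $w^y(z,t):=u(\Psi_t(y,\e z),t)$, so that $\partial_tw^y=D(\Psi_t(y,\e z),t)$. Let $a(y,t)$ be the product of $m\mc(\gamma_t(y),t)$ and the Jacobian of $\gamma_t$; it is a smooth function. Then
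\begin{equation*}
R_2\leq\e\int_{\Sigma_0}a\int_I\partial_tw^y\Bigl(\psi'(w^y)-\frac{(w^y)'}M\Bigr)\,dz\,d\Hd(y)+K(\mathcal D\mathcal P)^{1/2}.
\end{equation*}
Since $\e^2\int_{\Sigma_0}\|\partial_tw^y\|^2_{L^2(I)}\,d\Hd\leq K\mathcal D$, Lemma \ref{corrector} allows us to replace the expression in parentheses by $\nabla\mathcal C(w^y_*)$, with an error at most $K(\mathcal D\mathcal S)^{1/2}$.

For a.e.\ $y$, the map $t\mapsto w^y(\cdot,t)$ belongs to $H^1(0,T;L^2(I))$, and $w^y_*$ does not depend on time outside $I$. Hence $\int_I\partial_tw^y\,\nabla\mathcal C(w^y_*)\,dz=\partial_t\,\mathcal C(w^y_*)$. We set
\begin{equation*}
\mathcal R(t):=\e\int_{\Sigma_0}a\,\mathcal C(w^y_*)\,d\Hd(y).
\end{equation*}
As $\mathcal C$ is bounded, $|\mathcal R|\leq K\e$, and the term in which the time derivative falls on $a$ is also bounded by $K\e$. By Young's inequality and \eqref{controls},
\begin{equation}\label{R2}
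R_2\leq\frac d{dt}\mathcal R+\mathcal D+K\,\overline\E.
\end{equation}

\emph{Step 4: conclusion.} Integrating \eqref{identity} and using \eqref{R1} and \eqref{R2}, we get
\begin{equation*}
\overline\E(t)+\int_0^t\mathcal D\,dt'\leq\overline\E(0)+K\e+K\int_0^t\overline\E\,dt'.
\end{equation*}
Since $\e\leq C\overline\E(0)$, Gronwall's lemma completes the proof.
\end{proof}

To pass from the relative energy to the $L^1$-distance we use a weighted volume error, as in \cite{FLS}.

\begin{proof}[Proof of Theorem \ref{main}]
The assertion on $U$ is contained in Proposition \ref{stability}. Since $-\int\psi(u_0)\dv\xi\,dx=\Hd(\Sigma_t)$, the definition \eqref{relenergy} gives
\begin{equation}\label{compare}
\bigl|F_\e(u)-m\Hd(\Sigma_t)-\E\bigr|\leq K\|\psi(u)-\psi(u_0)\|_{L^1}.
\end{equation}
At $t=0$ this shows that $\overline\E(0)\leq K\omega_\e$. By Proposition \ref{upper} and \eqref{controls},
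\begin{equation}\label{small}
\sup_{[0,T]}\bigl(|\E|+\mathcal P\bigr)+\int_0^T\mathcal D\,dt\leq K\omega_\e.
\end{equation}
Let $\vartheta$ be a smooth, odd, non-decreasing function that equals the identity near $0$ and is constant on $[\delta,+\infty)$. Define
\begin{equation*}
\mathcal V:=\int_{\T}\bigl(\psi(u_0)-\psi(u)\bigr)\vartheta(r)\,dx=\int_{\T}|\psi(u_0)-\psi(u)|\,|\vartheta(r)|\,dx.
\end{equation*}
By \eqref{B}, both $\vartheta(r)$ and $\psi(u_0)\vartheta(r)=\frac12|\vartheta(r)|$ are transported by $B$. Therefore
\begin{equation*}
\frac d{dt}\mathcal V=-\int_{\T}\psi'(u)D\,\vartheta(r)\,dx+\int_{\T}\bigl(\psi(u_0)-\psi(u)\bigr)\vartheta(r)\dv B\,dx\leq K(\mathcal D\mathcal P)^{1/2}+K\mathcal V.
\end{equation*}
Since $\mathcal V(0)\leq K\omega_\e$, estimate \eqref{small} and Gronwall's lemma give $\mathcal V\leq K\omega_\e$ on $[0,T]$. Treating separately the sets where $|r|$ is smaller and larger than $\omega_\e^{1/2}$, we deduce that $\|\psi(u)-\psi(u_0)\|_{L^1}\leq K\omega_\e^{1/2}$.

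Finally, distinguishing whether or not $u$ has the sign of $u_0$, we obtain from (H1) the pointwise bound
\begin{equation}\label{pointwise}
|u-u_0|\leq4|\psi(u)-\psi(u_0)|+C\sqrt{W(u)}.
\end{equation}
As $\int W(u)\,dx\leq K\e$, this proves the first estimate in \eqref{rate}. The second follows from \eqref{compare} and \eqref{small}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corglobal}]
If $d=2$, the components of $\Sigma_t$ remain disjoint and embedded. Each of them either exists for all times or shrinks to a point in finite time, with length tending to $0$ \cite{Grayson1,Grayson2}. In the convex case the same alternative follows from \cite{Huisken}. Hence there are finitely many singular times. The functions $t\mapsto u_0(t)\in L^1(\T)$ and $t\mapsto\Hd(\Sigma_t)$ are continuous, and at each singular time the surviving components form a smooth boundary.

By \eqref{psi}, \eqref{dissipation}, and the Cauchy--Schwarz inequality,
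\begin{equation}\label{holder}
\|\psi(u_\e(t))-\psi(u_\e(t'))\|_{L^1}\leq CF_\e(u_\e(t'))\,(t-t')^{1/2}\qquad\text{for }t'<t.
\end{equation}
Let $t_1$ be the first singular time. Theorem \ref{main} applies on $[0,t']$ for every $t'<t_1$. By \eqref{holder} and \eqref{pointwise}, the convergence in $L^1$ is uniform on $[0,t_1]$. Since the energy is non-increasing,
\begin{equation*}
\limsup_{\e\to0}F_\e(u_\e(t_1))\leq\lim_{t'\uparrow t_1}m\Hd(\Sigma_{t'})=m\Hd(\Sigma_{t_1}).
\end{equation*}
Thus the assumption $\omega_\e\to0$ holds again at time $t_1$, and we can iterate. If no component is left, the energy tends to $0$, and the conclusion follows from \eqref{holder} and \eqref{pointwise}.
\end{proof}

\section{Analysis of the optimal-profile problem}

In this last section we prove Theorem \ref{regular}; minimizers exist by Lemma \ref{compactness}. We begin with case (i), so that
\begin{equation*}
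J(w)=\int_\R\Bigl[|w''|^2+\beta|w'|^2+\frac12(1-w^2)^2\Bigr]\,dz,
\end{equation*}
and minimizers solve $U''''-\beta U''+U^3-U=0$. We write $A_i:=\int_\R|U^{(i)}|^2\,dz$ and $Y:=\int_\R W(U)\,dz$. For every $\beta$, stationarity under dilations gives
\begin{equation}\label{pohozaev}
Y=3A_2+\beta A_1,\qquad\text{and hence}\qquad m=4A_2+2\beta A_1=\frac43Y+\frac23\beta A_1.
\end{equation}
For $\beta\geq0$, let $\lambda>0$ be defined by
\begin{equation}\label{lambda}
\frac{24}5\lambda^4+2\beta\lambda^2=1.
\end{equation}
The first part of the next lemma is the reflection argument of \cite{PTV}.

\begin{lemma}\label{apriori}
Let $\beta\geq0$. After a translation, every minimizer $U$ is odd and positive on $(0,+\infty)$, and
\begin{equation*}
\int_0^{+\infty}(1-U^2)^2\,dz\leq\frac2{3\lambda}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $U(z_0)=0$. The odd reflections about $z_0$ of the two halves of $U$ belong to $\A$, and their energies add up to $2m$. Hence both are minimizers. They solve the Euler--Lagrange equation and agree with $U$ on a half-line, so they coincide with $U$. Thus $U$ is odd about $z_0$, and $J(U,(z_0,+\infty))=m/2$. This holds at every zero, and the energy between two distinct zeros would be positive. Therefore the zero is unique, and we place it at the origin.

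The integral to be estimated equals $Y$. By the Cauchy--Schwarz inequality, $A_1Y\geq(\int_{-1}^1\sqrt W\,ds)^2=\frac89$, so that \eqref{pohozaev} gives $Y+\frac{4\beta}{9Y}\leq\frac34m$. On the other hand, testing with $\tanh(\lambda z)$ and using \eqref{lambda}, we find
\begin{equation*}
\frac34m\leq\frac34\Bigl(\frac{16}{15}\lambda^3+\frac43\beta\lambda+\frac2{3\lambda}\Bigr)=\frac2{3\lambda}+\frac23\beta\lambda=Y_0+\frac{4\beta}{9Y_0},\qquad Y_0:=\frac2{3\lambda}.
\end{equation*}
Since $\beta\lambda^2<1$, the function $y\mapsto y+\frac{4\beta}{9y}$ is strictly increasing on $[Y_0,+\infty)$. Hence $Y\leq Y_0$.
\end{proof}

We shall use the inequality of Sz.-Nagy \cite{Nagy},
\begin{equation}\label{nagy}
\int_\R\phi^4\,dz\leq\frac1{\sqrt3}\|\phi\|_{L^2}^3\|\phi'\|_{L^2}\qquad\text{for every }\phi\in H^1(\R).
\end{equation}

\begin{lemma}\label{halfline}
Let $\beta\geq0$ and let $V\in L^\infty(0,+\infty)$ satisfy $\int_0^{+\infty}V_+^2\,dz\leq\frac{20}{3\lambda}$. Then
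\begin{equation*}
\int_0^{+\infty}\bigl[|\phi''|^2+\beta|\phi'|^2+(2-V)\phi^2\bigr]\,dz>0
\end{equation*}
for every non-zero $\phi\in H^2(0,+\infty)$ with $\phi(0)=0$.
\end{lemma}

\begin{proof}
All the norms in this proof are those of $L^2(0,+\infty)$. Assume that $\|\phi\|=1$ and write $\|\phi'\|=\lambda s$, with $s>0$. Applying \eqref{nagy} to the extension of $\phi$ by zero, we get
\begin{equation*}
\int_0^{+\infty}V\phi^2\,dz\leq\|V_+\|\,\|\phi^2\|\leq\Bigl(\frac{20s}{3\sqrt3}\Bigr)^{1/2}<2\sqrt s\leq1+s.
\end{equation*}
Since $\phi(0)=0$, an integration by parts gives $\|\phi'\|^2\leq\|\phi''\|$. Let $\theta:=2\beta\lambda^2\in[0,1)$. By \eqref{lambda},
\begin{equation*}
\|\phi''\|^2+\beta\|\phi'\|^2+2\geq(1-\theta)\frac5{24}s^4+\theta\,\frac{s^2}2+2\geq1+s.
\end{equation*}
In the last step we have used $\frac12s^2\geq s-1$ and $\frac5{24}s^4\geq\frac{27}{256}s^4\geq s-1$.
\end{proof}

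\begin{proof}[Proof of Theorem \ref{regular}]
(i) Let $U$ and $\widetilde U$ be minimizers, normalized as in Lemma \ref{apriori}. The odd function $\phi:=U-\widetilde U$ solves
\begin{equation*}
\phi''''-\beta\phi''+(2-V)\phi=0,\qquad V:=3-U^2-U\widetilde U-\widetilde U^2.
\end{equation*}
Set $f:=(1-U^2)_+$ and $g:=(1-\widetilde U^2)_+$. On $(0,+\infty)$ we have $U\widetilde U\geq\min\{U^2,\widetilde U^2\}$, whence $V\leq f+g+\max\{f,g\}$ and $V_+^2\leq5(f^2+g^2)$. By Lemma \ref{apriori}, $V$ satisfies the assumption of Lemma \ref{halfline}. Testing the equation with $\phi$ and using parity, we see that the integral in that lemma vanishes. Therefore $U=\widetilde U$.

Next, apply Lemma \ref{halfline} with $V=3(1-U^2)$ on each of the two half-lines. It shows that $\mathcal Q(\phi)>0$ whenever $\phi\neq0$ and $\phi(0)=0$. Since $\mathcal Q\geq0$, its zero set is a linear space, and this space has dimension at most one. As it contains $U'$, the vector $q$ is regular.

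(ii) Regularity is unaffected by dilating the variable and multiplying $J$ by a constant. We may thus replace $J$ by
\begin{equation*}
J_1(w)+\sum_{\ell=2}^kq_\ell q_1^{-\ell}\int_\R|w^{(\ell)}|^2\,dz,\qquad J_1(w):=\int_\R\bigl[W(w)+|w'|^2\bigr]\,dz.
\end{equation*}
The minimizer $U_1$ of $J_1$ solves $U_1'=\sqrt{W(U_1)}$, and so it is unique up to translations. Since $U_1'>0$, this function is the ground state of the associated form $\mathcal Q_1$. Hence $\mathcal Q_1(\phi)\geq c\|\phi\|_{L^2}^2$ whenever $\langle\phi,U_1'\rangle=0$.

Testing with $U_1$, we see that, as $q_1\to+\infty$, minimizers of the full functional form a minimizing sequence for $J_1$. By Lemma \ref{compactness} with $k=1$, for large $q_1$ every minimizer has a translate $U$ that is close to $U_1$ in $H^1$, and hence uniformly. After a further small translation, $\langle U-U_1,U_1'\rangle=0$.

Let $\phi$ be either the difference of two such minimizers or a zero of $\mathcal Q$ orthogonal to $U_1'$. In both cases $\langle\phi,U_1'\rangle=0$, and $\phi$ solves a linear equation whose potential is uniformly close to $\frac12W''(U_1)$. We test this equation with $\phi$ and drop the non-negative terms of order $\ell\geq2$. This gives $\mathcal Q_1(\phi)\leq\frac c2\|\phi\|_{L^2}^2$ for large $q_1$, so that $\phi=0$. Both uniqueness and nondegeneracy follow.
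\end{proof}

\begin{proof}[Proof of Corollary \ref{corEFK}]
By Theorem \ref{regular}(i), Theorem \ref{main} applies with $q^0=(\beta,1)$ for every $\beta\geq0$. The neighbourhood of $(0,1)$ provides $\beta_0$. The formula for $\kappa$ follows from \eqref{kappa} and \eqref{pohozaev}, and $\kappa>0$ because $m>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vdB} J. B. van den Berg, The phase-plane picture for a class of fourth-order conservative differential equations, \emph{J. Differential Equations} 161 (2000), 110--153.

\bibitem{BH} D. Bonheure and F. Hamel, One-dimensional symmetry and Liouville type results for the fourth order Allen--Cahn equation in $\R^N$, \emph{Chinese Ann. Math. Ser. B} 38 (2017), 149--172.

\bibitem{BP} A. Braides and M. Picerni, Higher-order nonlocal gradient theory of phase transitions: the higher-dimensional case, arXiv:2612.03845.

\bibitem{Brezis} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

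\bibitem{BK} L. Bronsard and R. V. Kohn, Motion by mean curvature as the singular limit of Ginzburg--Landau dynamics, \emph{J. Differential Equations} 90 (1991), 211--237.

\bibitem{BDS} G. C. Brusca, D. Donati, and M. Solci, Higher-order singular perturbation models for phase transitions, \emph{SIAM J. Math. Anal.} 57 (2025).

\bibitem{BDT} G. C. Brusca, D. Donati, and C. Trifone, Singular perturbations models in phase transitions for anisotropic higher-order materials, arXiv preprint, March 2025.

\bibitem{CE} G. Caginalp and E. Esenturk, Anisotropic phase field equations of arbitrary order, \emph{Discrete Contin. Dyn. Syst. Ser. S} 4 (2011), 311--350.

\bibitem{CF} G. Caginalp and P. Fife, Higher-order phase field models and detailed anisotropy, \emph{Phys. Rev. B} 34 (1986), 4940--4943.

\bibitem{CP} J. Carr and R. L. Pego, Metastable patterns in solutions of $u_t=\e^2u_{xx}-f(u)$, \emph{Comm. Pure Appl. Math.} 42 (1989), 523--576.

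\bibitem{Chen} X. Chen, Generation and propagation of interfaces for reaction-diffusion equations, \emph{J. Differential Equations} 96 (1992), 116--141.

\bibitem{CDFL} M. Chermisi, G. Dal Maso, I. Fonseca, and G. Leoni, Singular perturbation models in phase transitions for second-order materials, \emph{Indiana Univ. Math. J.} 60 (2011), 367--409.

\bibitem{CSZ} M. Cicalese, E. N. Spadaro, and C. I. Zeppieri, Asymptotic analysis of a second-order singular perturbation model for phase transitions, \emph{Calc. Var. Partial Differential Equations} 41 (2011), 127--150.

\bibitem{DvS} G. T. Dee and W. van Saarloos, Bistable systems with propagating fronts leading to pattern formation, \emph{Phys. Rev. Lett.} 60 (1988), 2641--2644.

\bibitem{ESS} L. C. Evans, H. M. Soner, and P. E. Souganidis, Phase transitions and generalized motion by mean curvature, \emph{Comm. Pure Appl. Math.} 45 (1992), 1097--1123.

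\bibitem{FLS} J. Fischer, T. Laux, and T. M. Simon, Convergence rates of the Allen--Cahn equation to mean curvature flow: a short proof based on relative entropies, \emph{SIAM J. Math. Anal.} 52 (2020), 6222--6233.

\bibitem{FMa} J. Fischer and A. Marveggio, Quantitative convergence of the vectorial Allen--Cahn equation towards multiphase mean curvature flow, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 41 (2024).

\bibitem{FM} I. Fonseca and C. Mantegazza, Second order singular perturbation models for phase transitions, \emph{SIAM J. Math. Anal.} 31 (2000), 1121--1143.

\bibitem{Grayson1} M. A. Grayson, The heat equation shrinks embedded plane curves to round points, \emph{J. Differential Geom.} 26 (1987), 285--314.

\bibitem{Grayson2} M. A. Grayson, Shortening embedded curves, \emph{Ann. of Math.} 129 (1989), 71--111.

\bibitem{HPS} D. Hilhorst, L. A. Peletier, and R. Sch\"atzle, $\Gamma$-limit for the extended Fisher--Kolmogorov equation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 132 (2002), 141--162.

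\bibitem{Huisken} G. Huisken, Flow by mean curvature of convex surfaces into spheres, \emph{J. Differential Geom.} 20 (1984), 237--266.

\bibitem{Ilmanen} T. Ilmanen, Convergence of the Allen--Cahn equation to Brakke's motion by mean curvature, \emph{J. Differential Geom.} 38 (1993), 417--461.

\bibitem{JS} R. L. Jerrard and D. Smets, On the motion of a curve by its binormal curvature, \emph{J. Eur. Math. Soc.} 17 (2015), 1487--1515.

\bibitem{KKV} W. D. Kalies, J. Kwapisz, and R. C. A. M. VanderVorst, Homotopy classes for stable connections between Hamiltonian saddle-focus equilibria, \emph{Comm. Math. Phys.} 193 (1998), 337--371.

\bibitem{KVW} W. D. Kalies, R. C. A. M. VanderVorst, and T. Wanner, Slow motion in higher-order systems and $\Gamma$-convergence in one space dimension, \emph{Nonlinear Anal.} 44 (2001), 33--57.

\bibitem{Kw} J. Kwapisz, Uniqueness of the stationary wave for the extended Fisher--Kolmogorov equation, \emph{J. Differential Equations} 165 (2000), 235--253.

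\bibitem{LS} T. Laux and T. M. Simon, Convergence of the Allen--Cahn equation to multiphase mean curvature flow, \emph{Comm. Pure Appl. Math.} 71 (2018), 1597--1647.

\bibitem{LT} T. Laux and K. Takasao, Convergence of a vector-valued Allen--Cahn system to Brakke's multiphase mean curvature flow, arXiv:2608.26842.

\bibitem{Moser} M. Moser, Convergence of the scalar- and vector-valued Allen--Cahn equation to mean curvature flow with $90^\circ$-contact angle in higher dimensions, part I: convergence result, \emph{Asymptot. Anal.} 131 (2023).

\bibitem{dMS} P. de Mottoni and M. Schatzman, Geometrical evolution of developed interfaces, \emph{Trans. Amer. Math. Soc.} 347 (1995), 1533--1589.

\bibitem{PTV} L. A. Peletier, W. C. Troy, and R. C. A. M. VanderVorst, Stationary solutions of a fourth-order nonlinear diffusion equation, \emph{Differential Equations} 31 (1995), 301--314.

\bibitem{Nagy} B. Sz.-Nagy, \"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung, \emph{Acta Sci. Math. (Szeged)} 10 (1941), 64--74.

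\end{thebibliography}
\end{document}
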